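# Long-Lived Pair Oscillations in the Ramsey Contrast of Lattice Polar Molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polar molecules pinned at filling $f$ in a three-dimensional lattice realize a random dipolar XY model. Their Ramsey contrast is observed to decay in a time proportional to $1/f$, and it carries oscillations due to close pairs. We prove that these oscillations persist for a time of order $1/f^2$. At all times, and for any size and shape of the cloud, the second time derivative of the contrast equals that of isolated pairs up to an error $Kf\sqrt{f+f^2t}$. The bound is sharp, since each pair line loses a fraction of order $f\sqrt t$ of its amplitude. We determine the asymptotic coefficient of this loss to within 1.5%, with no assumption about the many-body dynamics of the other molecules.

## I. Introduction

Lattice-confined polar molecules have become a standard setting for quantum magnetism far from equilibrium. In the KRb experiments [1,2] reviewed by Gadway and Yan [3], a small fraction $f$ of the sites is occupied, and spin exchange is detected through the Ramsey contrast. The contrast decays in a time proportional to $1/f$ and oscillates at the exchange frequencies of close pairs. The damping of these oscillations was left undetermined, and only the strongest frequency was clearly resolved.

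Expansions in the density [4] are controlled only before the contrast has decayed. The moving-average cluster expansion [2] reproduces the data, but its convergence for the XY model was tested only numerically. Models of independent pairs also describe disordered Rydberg spins well [5,6].

The closest work is that of Beckert *et al.* [7], who observed long spin echoes from selectively driven pairs of Tb ions. They explained that a pair is off resonance with single ions and is dephased by a second-order "ring exchange" falling off as $1/r^6$ (see also [8]). Their theory is perturbative and models the bath by random fluctuators. We use the same physical mechanism.

What is new here is a theorem for the exact many-body evolution and the globally measured signal. It extends the controlled time range from $1/f$ to $1/f^2$, shows that the latter scale is sharp, and gives the leading damping law. We know of no published estimate of this kind.

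Section II describes the model and the results. Section III develops bounds on the dipolar fields, and Secs. IV and V prove the two theorems. We conclude with limitations and prospects.

## II. Pair oscillations in a dilute lattice of molecules

### A. The spin model

Sites $j\in\mathbb Z^3$ have independent occupations $n_j\in\{0,1\}$ with means $f_j\le f\le 1/2$. Finitely many $f_j$ are nonzero, and $M=\sum_jf_j$. The Pauli operators $X_j,Y_j,Z_j$ are set to zero on empty sites. With time in units of $\hbar/J_\perp$, the Hamiltonian of [3] without light shifts is

$$H=\tfrac12\sum_{j<k}J_{jk}(X_jX_k+Y_jY_k),\qquad J_{jk}=J_{j-k},\qquad J_r=\frac{1-3\cos^2\Theta_r}{|r|^3}.$$

Here $\Theta_r$ is the angle to a fixed quantization axis, and $J_0=0$. All spins start along $+x$. An echo pulse about $x$ commutes with $H$ and has no effect. The signed contrast, averaged over occupations, is

$$C(t)=M^{-1}\,\mathbb E\sum_j\langle X_j(t)\rangle .$$

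An isolated pair has contrast $\cos J_rt$. To first order in the density, $C$ therefore equals

$$C_{\rm pair}(t)=1-M^{-1}\sum_{j,k}f_jf_k(1-\cos J_{jk}t).$$

In a large cloud the sum grows like $ft$, so this formula fails at $t\sim1/f$.

### B. Lifetime of the oscillations

The second derivative of the pair formula remains correct for much longer.

**Theorem 1.** There is a numerical constant $K$ such that, for every filling profile and all $t\ge0$,

$$|C''(t)-C''_{\rm pair}(t)|\le Kf\sqrt{f+f^2t}.$$

Since $C''_{\rm pair}$ is a sum of undamped oscillations with weights of order $f$, the pair lines survive whenever $t\ll1/f^2$.

To follow a single line, take uniform filling $f$ in a cube of side $L\ge1/f$. Fix a frequency $\omega>0$ that equals $|J_r|$ for $N_\omega\geq1$ vectors $r$. Fix also a smooth window $w\ge0$, supported in $[1,2]$, with $\int w=1$. Define

$$A_\omega(T)=\frac{2}{fN_\omega T}\int w(t/T)\,C(t)\,e^{i\omega t}\,dt .$$

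The normalization is such that undamped pairs give $A_\omega\simeq1$.

**Theorem 2.** (a) There are constants $c,K>0$, independent of $f$, $T$ and $L$, such that for $K/f\le T\le c/f^2$,

$$cf\sqrt T\le1-{\rm Re}\,A_\omega(T)\le|1-A_\omega(T)|\le Kf\sqrt T .$$

(b) Let $f\to0$ with $fT\to\infty$ and $f\sqrt T(\ln L)^2\to0$. With $\bar w=\int w(u)\sqrt u\,du$,

$$1-A_\omega(T)=\frac{16\pi^{3/2}}{9}\,e^{i\pi/4}\,\bar w\,f\sqrt{\frac T\omega}\;(1+\vartheta),\qquad \limsup|\vartheta|\le1-\frac{2+\sqrt2}{2\sqrt3}<0.015 .$$

By (a), the time needed to lose a fixed small fraction of a line is bounded above and below by multiples of $1/f^2$.

## III. Dealing with the many-body bath

We write $\lesssim$ for inequalities up to a numerical constant. Since $\#\{r:|J_r|>\lambda\}\lesssim1/\lambda$, the sum $\sum_r|J_r|^p$ converges for $p>1$, and

$$\sum_{|J_r|\le\epsilon}J_r^2\lesssim\epsilon,\qquad \sum_{|J_r|>\epsilon}|J_r|^{2/3}\lesssim\epsilon^{-1/3}.\tag{1}$$

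### A. Fields from distant molecules

The sum $\sum_r|J_r|$ diverges logarithmically, so we must use the vanishing angular average of $J_r$. Let $(Dv)_j=\sum_kJ_{jk}v_k$, and let $D^{>\ell}$ keep only $|j-k|>\ell$. Let the $v_j$ lie in $B=L^2(\mu)$ or $L^4(\mu)$, for any probability measure $\mu$. The Calderón–Zygmund inequalities [9], in vector-valued form [10], state that for $p=2,4$,

$$\sum_j\|(D^{>\ell}v)_j\|_B^p\lesssim\sum_j\|v_j\|_B^p,\qquad \#\{j:\|(Dv)_j\|_B>\lambda\}\lesssim\frac1\lambda\sum_j\|v_j\|_B,\tag{2}$$

uniformly in $\ell$ and $\mu$. They pass from $\mathbb R^3$ to the lattice on taking $v$ constant on unit cubes, which changes the kernel by a term of uniformly bounded $\ell^1$ norm.

Define

$$u_j=\sum_{|k-j|\le1/f}|J_{jk}|n_k,\qquad q_j=\sum_kJ_{jk}^2n_k .$$

For independent $\xi_i\ge0$ and $1\le\alpha\le2$, one has $\mathbb E(\sum\xi_i)^\alpha\le\sum\mathbb E\xi_i^\alpha+(\sum\mathbb E\xi_i)^\alpha$. Hence

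$$\mathbb Eu_j^{4/3},\ \mathbb Eu_j^2,\ \mathbb Eq_j^{4/3}\lesssim f.\tag{3}$$

**Lemma 1.** There are quantities $\Sigma_p(\ell)$ and $\Sigma$, depending only on the occupations, with the following properties for $\ell\ge1$ and $p=2,4$. Whenever $\|v_j\|_B\le n_j$ for all $j$,

$$\sum_j\|(D^{>\ell}v)_j\|_B^p\le\Sigma_p(\ell),\qquad \sum_jn_j\|(Dv)_j\|_B^2\le\Sigma .$$

Moreover, $\mathbb E\Sigma_p(\ell)\lesssim(f+\ell^{-3})^{p-1}M$ and $\mathbb E\Sigma\lesssim fM$.

*Proof.* Let $\varphi(r)=\ell(\ell+|r|)^{-4}$, let $\chi$ be the uniform distribution on the lattice ball of radius $\ell/2$, and let $J^>$ be the kernel of $D^{>\ell}$. Then $\chi\lesssim\varphi$ and $|J^>-J^>*\chi|\lesssim\varphi$. The second bound uses $|\nabla J|\lesssim|r|^{-4}$ for $|r|\ge2\ell$ and $|J^>|\lesssim\ell^{-3}$ elsewhere. Write

$$D^{>\ell}v=D^{>\ell}(\chi*v)+(J^>-J^>*\chi)*v .$$

By (2), we may take $\Sigma_p$ proportional to $\sum_jS_j^p$, where $S=\varphi*n$.

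Each $S_j$ is a sum of independent terms bounded by $\ell^{-3}$. Its mean $m_j$ satisfies $m_j\lesssim f$ and $\sum_jm_j\lesssim M$. Iterating $\mathbb ES_j^p\le m_j\mathbb E(S_j+\ell^{-3})^{p-1}$ bounds $\mathbb E\Sigma_p$ as claimed. Finally, take $\Sigma=2\sum_jn_ju_j^2+2\Sigma_2(1/f)$ and use (3). ∎

### B. Fields that do not commute

As in classical shadow tomography [11], imagine measuring each spin along a uniformly random Cartesian axis. Record the vector $s_j=\pm3\,\mathbf e_{\rm axis}$, with $s_j=0$ on empty sites. Expand an operator $A$ in products of Pauli operators on distinct sites. Its *symbol* $\hat A$ is the polynomial obtained by replacing these operators with the components of $s$.

If $E_s$ are the measurement operators, then $A=\sum_s\hat A(s)E_s$, as one checks on a single site. By Naimark's theorem, $A$ is the compression of multiplication by $\hat A$. Thus in any state $\psi$,

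$$\langle A\rangle=\mathbb E_s\hat A,\qquad\|A\psi\|^2\le\mathbb E_s|\hat A|^2.\tag{4}$$

The dipolar fields $h_j^x=\sum_kJ_{jk}X_k$ and $h_j^y=\sum_kJ_{jk}Y_k$ have symbols $\hat h=Ds$. We suppress the superscript when an estimate holds for both components. In a product $h_jA$, the symbols multiply except on shared sites, so

$$|\widehat{h_jA}-\hat h_j\hat A|\lesssim\sum_ln_l|J_{jl}|\,|\nabla_{s_l}\hat A|.\tag{5}$$

### C. Removing the three-body terms

The equations of motion are

$$\dot X_j=h_j^yZ_j,\qquad\dot Y_j=-h_j^xZ_j,\qquad\dot Z_j=h_j^xY_j-h_j^yX_j .$$

Differentiating again, the two-body terms $\pm iJ_{jk}^2Y_jZ_k$ cancel, leaving

$$\ddot X_j=-q_jX_j+\sum_{k\ne l}J_{jk}J_{jl}Y_k(X_lY_j-Y_lX_j)-\sum_k\sum_{l\ne j}J_{jk}J_{kl}Z_jZ_kX_l.\tag{6}$$

The equation for $\ddot Y_j$ follows from $(X,Y,Z)\to(Y,X,-Z)$.

After summation over $j$, each three-body term consists of a central molecule coupled to two distinct others. Split both couplings at distance $1/f$, and write $\hat h^>=D^{>1/f}s$. We bound the symbols uniformly in $s$, using Hölder's inequality, (3) and Lemma 1.

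- Two short couplings contribute, on average, $\lesssim f^2\ln^2(1/f)M$.
- One short and one long coupling contribute $\lesssim\mathbb E\sum_jn_ju_j|\hat h_j^>|\lesssim(fM)^{3/4}(f^3M)^{1/4}$.
- Two long couplings contribute $\lesssim\mathbb E\sum_jn_j|\hat h^>_j|^2+f^4M\lesssim M^{1/2}(f^3M)^{1/2}$. The term $f^4M$ accounts for the excluded coincident indices.

Each contribution is $O(f^{3/2}M)$. Hence, at all times,

$$C''(t)=-\frac1M\sum_{j,k}f_jf_kJ_{jk}^2\,m_{jk}(t)+O(f^{3/2}),\tag{7}$$

where $m_{jk}(t)=\mathbb E[\langle X_j(t)\rangle\mid n_j=n_k=1]$. In particular, $|C''|\lesssim f$.

## IV. A close pair as a weak probe

### A. Decoupling the pair

Fix occupied sites $j$ and $k=j+r$ with $J=J_r\ne0$, and call all other molecules the bath. Write $H=H_p+H_B+V$, where $H_p$ and $H_B$ act on the pair and the bath, and

$$V=\tfrac12\sum_{i=j,k}(X_ih_i^x+Y_ih_i^y).$$

Here the fields, their time derivatives and the $q_i$ refer to the bath alone. Let $L_p=i[H_p,\cdot\,]$ and $L_B=i[H_B,\cdot\,]$.

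The pair states $|{\uparrow\uparrow}\rangle,|{\downarrow\downarrow}\rangle$ have energy $0$, and the other two eigenstates have energies $\pm J$. The operator $V$ only connects these two groups, so $L_p^2V=-J^2V$. We make a Schrieffer–Wolff transformation [12] with

$$G=J^{-2}(L_B-L_p)V,\qquad (L_p+L_B)G=V+J^{-2}L_B^2V .$$

Let $\psi(t)=U(t)\psi(0)$ be the exact state, and let $\psi_0(t)$ evolve under $H_p+H_B$. Direct substitution gives

$$(i\partial_t-H)(1-iG)\psi_0=R\psi_0,\qquad R=J^{-2}L_B^2V+iVG .$$

By Duhamel's formula,

$$\psi(t)-\psi_0(t)=iU(t)G\psi(0)-iG\psi_0(t)+i\int_0^tU(t-t')R\psi_0(t')\,dt'.\tag{8}$$

Every field on the right acts on a bath that has evolved without the pair. That state carries no information about where the pair is, so we can average over the pair's position.

Draw a time that equals $0$, equals $t$, or is uniform in $[0,t]$, each with probability $1/3$. Measure the unperturbed bath at that time as in Sec. III B, and let $\|\cdot\|_2,\|\cdot\|_4$ be the norms for the resulting distribution. With $i,i'\in\{j,k\}$, put $q=q_j+q_k$ and

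$$a_1=\sum_i\|\hat h_i\|_4,\qquad a_2=\sum_i\|\widehat{\dot h_i}\|_4,\qquad a_3=\sum_i\|\widehat{\ddot h_i}\|_2,$$

$$a_4=\sum_{i,i'}\Big[\sum_ln_l|J_{il}J_{i'l}|\,\|\hat h_l\|_2+\sum_{l,m}n_ln_m|J_{il}J_{lm}J_{mi'}|\Big].$$

The symbol of $\dot h$ is $\pm D(s^z\hat h)$. By (5), the symbols of the products $h_ih_{i'}$ and $h_i\dot h_{i'}$ in $VG$ have $L^2$ norms $\lesssim a_1^2+q$ and $\lesssim a_1a_2+a_4$. Set

$$g=a_1+\sqrt q+a_2/|J|,\qquad b=a_3+a_4 .$$

Equations (4) and (8) give, for any initial state of the pair,

$$\|\psi(t)-\psi_0(t)\|\lesssim\frac g{|J|}+\frac{tg^2}{|J|}+\frac{tb}{J^2}.\tag{9}$$

### B. Averaging over its position

Let $\mathbf P$ be the law in which $j$ is drawn with probability $f_j/M$ and, independently, a bath is drawn on all sites. The actual bath is this configuration conditioned on $n_j=n_k=0$, an event of probability at least $1/4$. For upper bounds we can therefore drop the conditioning at the cost of a factor 4.

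Since $f_j\le f$, the second inequality in (2) gives, for either $i$,

$$\mathbf P\big(\|(Dv)_i\|_B>\lambda\big)\lesssim\frac f{M\lambda}\,\mathbb E\sum_l\|v_l\|_B .\tag{10}$$

This leads to the following tail bounds.

**The field.** Taking $v=s$ gives $\mathbf P(a_1>\lambda)\lesssim f/\lambda$. The same bound holds for $\sqrt q$. Indeed, a molecule with $|J_{il}|>\lambda$ is present with probability $\lesssim f/\lambda$, and Markov's inequality with (1) handles the others.

**Its first derivative.** Lemma 1 gives $\mathbb E\sum_ln_l\|\hat h_l\|_4\lesssim\sqrt f\,M$. Thus

$$\mathbf P(a_2>\lambda)\lesssim f^{3/2}/\lambda.\tag{11}$$

**Its second derivative.** By (6), the symbols of $\ddot X_l$ and $\ddot Y_l$ have $L^2$ norm

$$\lesssim n_l\big(q_l+\|\hat h_l\|_4^2+\|(D(s^z\hat h))_l\|_2\big).$$

Summed over $l$, the first two terms have mean $\lesssim fM$. For the third, choose $\xi_l$ with $\|\xi_l\|_2=n_l$ that attain the norms. By the symmetry of $D$, the Cauchy–Schwarz inequality and Lemma 1,

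$$\sum_l\langle\xi_l,(D(s^z\hat h))_l\rangle=\sum_m\langle(D\xi)_m,s^z_m\hat h_m\rangle\lesssim\Sigma .$$

So (10) gives $\mathbf P(a_3>\lambda)\lesssim f^2/\lambda$.

**The shared-site terms.** By subadditivity of $x^{2/3}$ and convergence of $\sum_r|J_r|^{4/3}$, the first sum in $a_4$ has moment of order $2/3$ bounded by a constant times

$$\frac fM\,\mathbb E\sum_ln_l\|\hat h_l\|_2^{2/3}\lesssim\frac fM\,M^{2/3}(fM)^{1/3}=f^{4/3}.$$

The second sum has mean $\lesssim f^2\|J\|_{\ell^{3/2}}^3$ by Young's inequality.

Altogether, when $|J|\ge\sqrt f$,

$$\mathbf P(g>\lambda)\lesssim f/\lambda,\qquad\mathbf P(b>\lambda)\lesssim(f^2/\lambda)^{2/3}.\tag{12}$$

Integrating these tails in (9), the average of $\|\psi(t)-\psi_0(t)\|$, a quantity never larger than 2, is

$$\lesssim\Big(\frac f{|J|}\Big)^{2/3}+f\sqrt{\frac t{|J|}}+\Big(\frac{f^2t}{J^2}\Big)^{2/3}.\tag{13}$$

**Proof of Theorem 1.** Let $\epsilon=\sqrt{f+f^2t}$. In (7), replace $m_{jk}$ by $\cos J_{jk}t$, which is its value in $\psi_0$. By (1), the pairs with $|J_r|\le\epsilon$ cause an error $\lesssim f\epsilon$. By (13) and (1), the others cause an error

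$$\lesssim f\Big[f^{2/3}\sum_r|J_r|^{4/3}+f\sqrt t\sum_r|J_r|^{3/2}+(f^2t)^{2/3}\epsilon^{-1/3}\Big]\lesssim f\epsilon .$$

The remainder in (7) is also $O(f\epsilon)$. ∎

## V. Dephasing by a third molecule

We now prove Theorem 2. Constants may depend on $\omega$, $w$ and the quantization axis. Throughout, $T\ge1/f$ and $f$ is small.

### A. Isolating one line

For a pair, let

$$|\Psi\rangle=\frac{|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle}{\sqrt2},\qquad|\Phi\rangle=\frac{|{\uparrow\uparrow}\rangle+|{\downarrow\downarrow}\rangle}{\sqrt2},\qquad O=2|\Phi\rangle\langle\Psi| .$$

Then $\langle X_j+X_k\rangle/2={\rm Re}\langle O\rangle$. The envelope $z(t)=e^{iJt}\langle O\rangle$ satisfies $|z|\le1$ and equals 1 for an isolated pair.

Its derivative obeys $|\dot z|=|\langle[V,O]\rangle|$, which is linear in the fields of the other molecules. Splitting those fields at $1/f$, as in Sec. III C, gives

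$$\frac1M\mathbb E\sum_{j,k}n_jn_kJ_{jk}^2|\dot z|\lesssim f^2\ln\frac1f+\frac1M\mathbb E\sum_jn_jq_j|\hat h_j^>|\lesssim f^{3/2}.\tag{14}$$

For smooth $v$ supported in $[1,2]$, let $I[v]=T^{-1}\int v(t/T)Ce^{i\omega t}dt$, and define $I_2[v]$ likewise with $C''$. Integration by parts gives

$$I_2[v]=-\omega^2I[v]+\frac{2i\omega}TI[v']+\frac1{T^2}I[v''].$$

Since $|C|\le1$ and $|C''|\lesssim f$, this shows that $I[v]=O(f)$. Applying that bound to $w'$ gives $I[w]=-\omega^{-2}I_2[w]+O(f^2)$.

Insert (7) into $I_2[w]$. The nonzero frequencies $\omega\pm J_r$ are bounded away from zero. One integration by parts and (14) show that all terms oscillating at these frequencies total $O(f^{3/2})$. Therefore

$$A_\omega(T)=\int w(u)\,\zeta(Tu)\,du+O(\sqrt f).\tag{15}$$

Here $\zeta$ is the mean envelope of the pairs with $|J|=\omega$, with $z$ conjugated when $J<0$. Conjugation amounts to $H\to-H$, which affects none of our estimates, so we take $J=\omega$ below.

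The upper bound in (a) now follows from (13).

### B. The ring-exchange shift

Consider a bath molecule $l$ whose two couplings to the pair are both set to $J_{jl}$. Its interaction is $V_l=J_{jl}(S^+\sigma_l^-+S^-\sigma_l^+)$, where $S^\pm$ raise and lower the total spin of the pair. Let $G_l=-\omega^{-2}L_pV_l$ and $W=-iV_lG_l$.

The operator $W$ acts as $V_l^2/\omega$ on $|\Psi\rangle$, as $-V_l^2/\omega$ on $|{\uparrow\uparrow}\rangle$ and $|{\downarrow\downarrow}\rangle$, and as zero on the singlet. Thus

$$W=\frac{J_{jl}^2}\omega\Big[2|\Psi\rangle\langle\Psi|-|{\uparrow\uparrow}\rangle\langle{\uparrow\uparrow}|(1-Z_l)-|{\downarrow\downarrow}\rangle\langle{\downarrow\downarrow}|(1+Z_l)\Big].$$

The pair starts in $(|\Psi\rangle+|\Phi\rangle)/\sqrt2$. Under $H_p+H_B+W$, its envelope is exactly

$$z=e^{-3i\theta}F_l(\theta),\qquad\theta=\frac{J_{jl}^2t}\omega,\qquad F_l(\theta)=\frac12\sum_\pm\big\langle e^{i(H_Bt\pm\theta Z_l)}e^{-iH_Bt}\big\rangle,\tag{16}$$

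with the expectation taken in the initial bath state.

The function $F_l$ contains the unsolved many-body dynamics. It is even and entire, with $F_l(0)=1$ and $|F_l(\theta)|\le e^{|{\rm Im}\,\theta|}$. By the Dyson series, all its derivatives have modulus at most 1 on the real axis.

### C. A lower bound on the loss

Fix $t\in[T,2T]$. We will choose a small constant $\eta$, then a large constant $\kappa$, and finally require $f^2t$, $f$ and $1/t$ to be small. Put $\rho=(t/\eta)^{1/6}$ and $P=f\rho^3$.

Consider the event that exactly one bath molecule $l$ lies within $\kappa\rho$ of $j$ or $k$, and that $l-j$ has length in $[\rho,2\rho]$ and lies within $30^\circ$ of the quantization axis. This event has $\mathbf P$-probability $\gtrsim P$. On it, $\theta$ lies between two constant multiples of $\eta$.

Let $a'$ be the part of $a_1+\sqrt q$ due to molecules farther than $\kappa\rho$. By Lemma 1, the mean of $a'^2$ is $\lesssim f^2+f(\kappa\rho)^{-3}$. Together with (11) and (12), this gives

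$$\mathbf P(a'>\eta\rho^{-3})\lesssim\frac{P^2+\kappa^{-3}P}{\eta^2},\qquad\mathbf P(a_2>\eta\rho^{-3})\lesssim\frac{\sqrt f\,P}\eta,\qquad\mathbf P(tb>\eta^2)\lesssim\Big(\frac{P^2}\eta\Big)^{2/3}.$$

With the stated order of choices, excluding these three possibilities leaves an event of probability $\gtrsim P$.

On that event, use $|J_{kl}-J_{jl}|\lesssim\rho^{-4}$ and the product bounds preceding (9). They give $R=-W+R'$, with

$$\int_0^t\|R'\psi_0\|\,dt'\lesssim t\rho^{-3}(\eta\rho^{-3}+\rho^{-4})+tb\lesssim\eta^2 .$$

The boundary terms in (8) are $O(\rho^{-3})=O(\eta^2)$. Hence

$$\psi(t)-\psi_0(t)=-i\int_0^tU(t-t')W\psi_0(t')\,dt'+O(\eta^2),\qquad t\|W\|\lesssim\eta .$$

To first order in this difference, $z$ involves only its overlaps with $O\psi_0(t)$ and $O^\dagger\psi_0(t)$. These vectors are free evolutions of other pair states with the same bath. By (8), their exact and free evolutions differ by $O(\eta)$, both at time $t$ and on average over $[0,t]$. We may therefore replace $U(t-t')$ by the free propagator in these overlaps, at a cost $O(\eta^2)$.

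What remains is the first-order term of (16). Since $F_l'(0)=0$,

$$z=1-3i\theta+O(\eta^2).$$

For small $\eta$ we have $|{\rm Im}\,z|\gtrsim\eta$, and $|z|\le1$ then forces $1-{\rm Re}\,z\gtrsim\eta^2$. All other configurations have ${\rm Re}\,z\le1$. Thus $1-{\rm Re}\,\zeta(t)\gtrsim\eta^2P=\eta^{3/2}f\sqrt t$. For $T\ge K/f$ with $K$ large, this dominates the error in (15), which proves (a). ∎

### D. The coefficient of the loss

Now set $p=f\sqrt t$ and $\rho=t^{1/6}$, and hold $\kappa$ fixed during the limit in (b). The hypotheses give $p\ln^2L\to0$, $\sqrt f=o(p)$ and $f\ln L=o(p)$.

In this regime operator norms suffice. With $i\in\{j,k\}$, define

$$\alpha=\sum_i\sum_{|l-j|>\kappa\rho}n_l|J_{il}|,\qquad\beta=\sum_i\sum_{l,m}n_ln_m|J_{il}J_{lm}| .$$

Their moments satisfy

$$\mathbb E\alpha\lesssim f\ln L,\qquad t\,\mathbb E\alpha^2\lesssim\kappa^{-3}p+p^2\ln^2L,\qquad t\,\mathbb E\beta\lesssim p^2\ln^2L .$$

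Repeat the derivation of (8) with the shorter generator $G=-\omega^{-2}L_pV$ and the reference Hamiltonian $H_p+H_B+W$. The residual is now $L_BG+iVG+W-iGW$, and $\|L_BG\|\lesssim\beta$. There are three cases.

1. *No bath molecule lies within $\kappa\rho$ of $j$.* Take $W=0$. Then $|z-1|\lesssim\alpha+t(\alpha^2+\beta)$.

2. *Exactly one molecule $l$ does, and $|l-j|\ge\rho/\kappa$.* Then $|J_{jl}|\lesssim\kappa^3t^{-1/2}$ and $\|V-V_l\|\lesssim\alpha'=\alpha+\kappa^4t^{-2/3}$. Equation (16) holds with error
$$\lesssim|J_{jl}|+\alpha'+t\big(|J_{jl}|^3+|J_{jl}|\alpha'+\alpha'^2+\beta\big).$$
This case has probability $O(\kappa^3p)$, and $\alpha$ is independent of it.

3. *All remaining configurations.* These have probability $O(\kappa^{-3}p+\kappa^6p^2)$.

The total mean error is $O(\kappa^{-3}p)+o(p)$.

Next sum over the position $j$ of the pair, at fixed bath and fixed $l$. The function $F_l$ does not depend on $j$. Dropping the conditioning on $n_j=n_k=0$, dropping the requirement that $l$ be alone in the ball, and ignoring the faces of the cube each cost $o(p)$.

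Since $F_l$ is bounded and 1-Lipschitz, the sum over $j$ converges to an integral over $y=(j-l)/\rho$, uniformly in the bath. Removing the cutoffs $1/\kappa<|y|<\kappa$ costs $O(\kappa^{-3}p)$.

In the continuum, the region $|J_y|>\lambda$ has volume $V_0/\lambda$, where

$$V_0=\frac{4\pi}3\int_0^1|1-3x^2|\,dx=\frac{16\pi}{9\sqrt3}.$$

Changing variables to $\theta$ and letting $\kappa\to\infty$, we obtain

$$1-\zeta(t)=V_0\,f\sqrt{t/\omega}\;\overline{\mathcal I}+o(p),\qquad\mathcal I=\frac12\int_0^\infty\frac{1-e^{-3i\theta}F_l(\theta)}{\theta^{3/2}}\,d\theta ,\tag{17}$$

where the bar averages over baths and over their molecules $l$.

We can evaluate $\mathcal I$ almost completely without knowing $F_l$. In the lower half-plane $|e^{-3i\theta}F_l(\theta)|\le1$, so the contour can be rotated to $\theta=-ix$:

$$\mathcal I=\frac{e^{i\pi/4}}2\int_0^\infty\frac{1-e^{-3x}F_l(-ix)}{x^{3/2}}\,dx .$$

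Evenness and the derivative bounds give $|F_l(-ix)-1|\le\cosh x-1$. Using $\int_0^\infty x^{-3/2}(1-e^{-ax})dx=2\sqrt{\pi a}$, we find

$$\big|\mathcal I-e^{i\pi/4}\sqrt{3\pi}\big|\le\frac12\int_0^\infty\frac{e^{-3x}(\cosh x-1)}{x^{3/2}}dx=\sqrt\pi\Big(\sqrt3-\frac{2+\sqrt2}2\Big).$$

Since $V_0\sqrt{3\pi}=16\pi^{3/2}/9$, Eqs. (15) and (17) prove (b). ∎

## VI. Conclusions and future prospects

The pair oscillations of a dilute dipolar XY magnet have their own time scale, $\hbar/(J_\perp f^2)$. Every fixed pair frequency can be resolved with an observation time between $1/f$ and a small multiple of $1/f^2$, whatever the rest of the sample does in that time.

This behavior is a signature of exchange. An Ising model with the same two-spin signal has the exact contrast $\prod_r(1-f+f\cos J_rt)$ in a uniform lattice [2]. Its pair lines are damped together with the background, on the scale $1/f$. Our results thus give an asymptotic counterpart to the numerical finding of [2] that the XY oscillations are the larger ones.

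The results have limits. We do not prove that the smooth background decays to zero, or that the lines vanish for $t\gg1/f^2$. The constants $c$ and $K$ have not been evaluated, and inhomogeneous light shifts are excluded. The KRb fillings of 5–10% are also too high for a wide separation of the two scales.

Lower fillings would provide a direct test. At $f=0.01$ and $\omega=1$, the leading loss of about $7f\sqrt t$ extrapolates to unity at $t\approx200$, while the pair formula for the background does so at $t\approx20$. Since the coefficient is nearly independent of the bath dynamics, the damping of a pair line could also serve to measure the filling.
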